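\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\title{On the Size of the Family of Self-Similar Sets with Zero Packing Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tn}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\Pd}{\dim_{\mathrm{P}}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\mult}{\operatorname{mult}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

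\begin{document}

\begin{abstract}
Fix any $q \geq 3$ contraction ratios with similarity dimension $s < 1$. We show that the translation vectors producing a self-similar set $K \subset \R$ with $\Hd K = s$ and $\calP^{s}(K) = 0$ are dense among those violating strong separation, and that they form a set of Hausdorff and packing dimension exactly $q - 1$. For equal ratios, the packing measure can be made to vanish for any prescribed gauge of order $s$. We also give a necessary and sufficient condition for $\calP^{s}(K) > 0$.
\end{abstract}

\maketitle

\section{Introduction}

In 2000, Y. Peres, K. Simon and B. Solomyak \cite{PSS} proved that, in natural families of overlapping self-similar sets of dimension $s < 1$, almost every member has positive $s$-dimensional packing measure $\calP^{s}$. Peres and Solomyak \cite[Question 2.3]{PS} asked whether every self-similar set of dimension $s \in (0,1)$ has this property. In 2012, T. Orponen \cite{Or} showed that the answer is no. His counterexample has dimension $\log 3/\log 4$, and it is the set $K_{u}$ generated by
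\begin{equation}\label{family} x \mapsto \frac{x}{4}, \quad x \mapsto \frac{x + 1}{4}, \quad x \mapsto \frac{x + u}{4} \end{equation}
for a very lacunary number $u$.

Here we find the closure and the dimension of the set of counterexamples, for arbitrary contraction ratios. Recall that a system satisfies the \emph{strong separation condition} (SSC), if the first generation pieces of its attractor are disjoint.

\begin{thm}\label{main} Let $q \geq 3$, let $r_{1},\ldots,r_{q}$ be non-zero reals with $\sum |r_{i}| < 1$, and define $s \in (0,1)$ by $\sum |r_{i}|^{s} = 1$. For $t \in \R^{q}$, let $K_{t}$ be generated by the maps $x \mapsto r_{i}x + t_{i}$, and write
\[ Z := \{t \in \R^{q} : \Hd K_{t} = s \text{ and } \calP^{s}(K_{t}) = 0\}. \]
Then the closure of $Z$ is precisely the set of those $t$ for which the SSC fails. For every open set $U$ meeting this closure,
\[ \Hd (Z \cap U) = \Pd (Z \cap U) = q - 1. \]
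\end{thm}

In particular, counterexamples exist in every dimension $s \in (0,1)$, yet they form a meagre set. The hypotheses leave out no case: two maps with $s < 1$ either satisfy the SSC or generate a single point.

Theorem \ref{main} follows from a more precise result on projections. Let $N(A,\delta)$ be the least number of sets of diameter at most $\delta$ needed to cover $A$.

\begin{thm}\label{proj} Let $F \subset \R^{d}$ be generated by homotheties $\Psi_{i}(x) = r_{i}x + a_{i}$, $1 \leq i \leq q$, satisfying the SSC. Assume that $s := \Hd F < 1$ and that $F$ is not contained in a line. For $t \in \R^{d}$, write $K_{t} := \{t \cdot x : x \in F\}$. Let $U \subset \R^{d}$ be an open set containing some $t$ for which $x \mapsto t \cdot x$ is not injective on $F$.
\begin{itemize}
\item[(i)] There are uncountably many linear hyperplanes $V$ meeting $U$ such that almost every $t \in V$ satisfies $\Hd K_{t} = s$ and
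\[ N(K_{t},\delta) \leq \delta^{-s}\exp(-(\log 1/\delta)^{\gamma}) \]
for all small $\delta$, where $\gamma = (2q + 3)^{-2}$. In particular, $\calP^{s}(K_{t}) = 0$.
\item[(ii)] If the ratios $r_{i}$ are equal, and $\eta(\delta) > 0$ is any function tending to zero with $\delta$, then (i) holds with the bound $N(K_{t},\delta) \leq \delta^{-s + \eta(\delta)}$.
\item[(iii)] $\Pd \{t \in \R^{d} : \calP^{s}(K_{t}) = 0\} \leq d - 1$.
\end{itemize}
\end{thm}

By (ii), for every gauge $h$ with $\log h(r)/\log r \to s$ as $r \to 0$, there are $s$-dimensional self-similar sets with $\calP^{h}(K) = 0$. This is best possible, since a set of dimension $s$ has $\calP^{s - \epsilon}(K) = \infty$. In the plane, (iii) says that the exceptional directions have \emph{packing dimension zero}, whereas the transversality method of \cite{PSS} bounds their Hausdorff dimension by $s$. For Orponen's family, we obtain the following.

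\begin{cor}\label{corU} Let $s = \log 3/\log 4$. The set $\{u \in [0,1] : \calP^{s}(K_{u}) = 0\}$ has packing dimension zero, but every subinterval of $[1/6,1/3]$ contains uncountably many $u$ with $\Hd K_{u} = s$ and $\calP^{s}(K_{u}) = 0$.
\end{cor}

The proof of (iii) starts from a criterion for individual sets. For Hausdorff measure, positivity in the similarity dimension is equivalent to the open set condition, by A. Schief's theorem \cite{Sc}. For packing measure, it is decided by a series. Let $\mu$ be the natural measure on $K$, let $K_{w}$ be the piece of $K$ coded by a finite word $w$, and let $r_{w}$ be its contraction ratio. Put
\[ \widehat{K}_{w} := \{x : \dist(x,K_{w}) \leq |r_{w}|\}, \qquad \mult(w) := \frac{\mu(\widehat{K}_{w})}{|r_{w}|^{s}}. \]

\begin{thm}\label{test} Let $K \subset \R$ be a self-similar set with similarity dimension $s > 0$. Then $\calP^{s}(K) > 0$, if and only if there is $M < \infty$ such that
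\[ \sum_{w \,:\, \mult(w) \leq M} |r_{w}|^{s} = \infty. \]
\end{thm}

We use two substantial results from elsewhere, both stated in the next section. One is M. Hochman's theorem on the growth of entropy \cite{Ho}. The other is the recent solution of the exact overlaps conjecture on the line, due to S. Kittle and C. Kogler \cite{KK} and, independently, OpenAI \cite{OA}.

Two questions are left open. We do not know whether (ii) holds for all lists of ratios. Also, Theorem \ref{test} concerns the similarity dimension, so it says nothing about $\calP^{\Hd K}(K)$ when exact overlaps make the dimension drop.

\section{Self-similar sets and packing measures}

Let $K \subset \R$ be generated by $\psi_{1},\ldots,\psi_{q}$, with ratios $r_{1},\ldots,r_{q}$ and similarity dimension $s$. Write $r_{-} := \min |r_{i}|$ and $r_{+} := \max |r_{i}|$. For a word $w = w_{1}\ldots w_{n}$ of length $|w| = n$, let
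\[ \psi_{w} := \psi_{w_{1}} \circ \ldots \circ \psi_{w_{n}}, \quad K_{w} := \psi_{w}(K), \quad r_{w} := r_{w_{1}} \cdots r_{w_{n}}, \quad p_{w} := |r_{w}|^{s}. \]
On $\Omega := \{1,\ldots,q\}^{\N}$, we have the shift $\sigma$, the product measure $\tn$ with weights $p_{i}$, and the coding map $\pi \colon \Omega \to K$. The natural measure is $\mu := \pi_{\sharp}\tn$. The prefix of $\omega$ of length $n$ is $\omega|_{n}$, and $[w]$ is the set of sequences starting with $w$.

The constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the system and on the parameters fixed at the start of a proof, but never on the scales.

For $x \geq 0$, let $\calC_{x}$ consist of the words $w$ such that $|r_{w}| \leq 2^{-x}$, and no proper prefix of $w$ has this property. Every $\omega$ has exactly one prefix in $\calC_{x}$. We have $r_{-}2^{-x} < |r_{w}| \leq 2^{-x}$ for $w \in \calC_{x}$, and $\sharp \calC_{x} \asymp 2^{sx}$. Write $f(\delta) := \delta^{s}N(K,\delta)$. Decomposing $K$ by $\calC_{x}$ with $2^{-x} = \delta/\delta'$ gives
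\begin{equation}\label{mono} f(\delta) \lesssim f(\delta') \lesssim 1, \qquad 0 < \delta \leq \delta' \leq 1. \end{equation}

For the definition of packing measures, see \cite[Chapter 5]{Ma}. A family of disjoint balls centred on $K$ has at most $N(K,2^{-n})$ members with radius in $(2^{-n},2^{1 - n}]$. Hence, for any gauge $h$,
\[ \sum_{n} N(K,2^{-n})h(2^{2 - n}) < \infty \quad \Longrightarrow \quad \calP^{h}(K) = 0. \]
This justifies the statements about packing measures in and after Theorem \ref{proj}(i)--(ii). We also need the density theorem \cite[Theorem 6.11]{Ma}. Write $\Theta_{\ast}^{s}(\mu,x) := \liminf_{r \to 0} (2r)^{-s}\mu(B(x,r))$, and let $0 < \lambda < \infty$. If $\Theta_{\ast}^{s}(\mu,\cdot) \leq \lambda$ on $A$, then $\mu(A) \leq \lambda\calP^{s}(A)$. If $\Theta_{\ast}^{s}(\mu,\cdot) \geq \lambda$ on $A$, then $\mu(A) \geq \lambda\calP^{s}(A)$.

A system has \emph{exact overlaps}, if $\psi_{v} = \psi_{w}$ for some $v \neq w$. The next result is a special case of \cite[Theorem 1.1]{KK}, see also \cite{OA}. For algebraic ratios, it is an earlier theorem of A. Rapaport \cite{Ra1}.

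\begin{thm}\label{exact} If $s \leq 1$ and there are no exact overlaps, then $\dim \mu = \Hd K = s$.
\end{thm}

Let $\calD_{m}$ be the partition of $\R$ into dyadic intervals of length $2^{-m}$, and let $H_{m}(\nu)$ be the entropy of $\nu$ with respect to $\calD_{m}$, in base $2$. Translating $\nu$, or dilating it by a factor comparable to $1$, changes $H_{m}(\nu)$ by $O(1)$. Self-similar measures are exact dimensional \cite{FH}, so $H_{m}(\mu)/m \to \dim \mu$. By concavity, it follows that
\begin{equation}\label{nogain} H_{m}(\nu \ast \mu) \geq (\dim \mu - o(1))m, \qquad m \to \infty, \end{equation}
uniformly over probability measures $\nu$. The following improvement is due to Hochman \cite[Theorem 2.8 and \S 5]{Ho}; in this form, it is also a special case of \cite[Theorem 3.1]{Ra2}.

\begin{thm}\label{growth} Assume that $\dim \mu < 1$. Given $\eta > 0$ and $R \geq 1$, there is $\kappa > 0$ such that the following holds for all large $m$. If $\nu$ is a probability measure on $[-R,R]$ with $H_{m}(\nu) \geq \eta m$, then $H_{m}(\nu \ast \mu) \geq (\dim \mu + \kappa)m$.
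\end{thm}

\section{The construction and some reductions}

In the setting of Theorem \ref{proj}, the set $K_{t}$ is generated by the maps $\psi_{i}(x) = r_{i}x + t \cdot a_{i}$. If $\Pi \colon \Omega \to F$ is the coding map of $F$, then $\pi = t \cdot \Pi$ and $\psi_{w}(0) = t \cdot \Psi_{w}(0)$. An exact overlap $\psi_{v} = \psi_{w}$ forces $r_{v} = r_{w}$ and $t \cdot (\Psi_{v}(0) - \Psi_{w}(0)) = 0$, and the vector in brackets is non-zero by the SSC. So, the set $\mathcal{E}$ of parameters with exact overlaps is a countable union of linear hyperplanes. For $t \notin \mathcal{E}$, Theorem \ref{exact} applies.

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{proj}] Let $F \subset \R^{q}$ be generated by the maps $x \mapsto r_{i}x + e_{i}$, where $e_{i}$ are the standard basis vectors. Use the norm $\|x\| = \sum (1 - |r_{i}|)|x_{i}|$. The $i^{th}$ map sends the closed unit ball onto the ball of radius $|r_{i}|$ around $e_{i}$. These balls lie in the unit ball, and they are disjoint, because
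\[ \|e_{i} - e_{j}\| = 2 - |r_{i}| - |r_{j}| > |r_{i}| + |r_{j}|. \]
Thus $F$ satisfies the SSC and has dimension $s$. It contains the non-collinear points $e_{i}/(1 - r_{i})$, and its projections are the sets $K_{t}$ of Theorem \ref{main}. The SSC holds for $K_{t}$ exactly when $x \mapsto t \cdot x$ is injective on $F$. This is an open condition, and it implies $\calP^{s}(K_{t}) \geq \mathcal{H}^{s}(K_{t}) > 0$ by \cite{Hu}. The remaining claims follow from (i) and (iii). \end{proof}

\begin{proof}[Proof of Corollary \ref{corU}, assuming Theorem \ref{proj}] Take $d = 2$, ratios $1/4$, translations $(0,0)$, $(1/4,0)$, $(0,1/4)$, and $t = (1,u)$. The set in (iii) is invariant under dilations, so the corresponding set of slopes has packing dimension zero. If $u \in [1/6,1/3]$, the gaps between consecutive elements of $\{0,\pm u,\pm(1 - u),\pm 1\}$ are at most $2/3$. Therefore $K_{u} - K_{u} = [-1/3,1/3] \ni u$, which means that the first and third maps in \eqref{family} have intersecting images of $K_{u}$. Now apply (i). \end{proof}

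We turn to the construction. The mechanism is Orponen's \cite{Or}: the error left by one near-overlap is repaired by changing a few letters much later. Successive approximation by exact overlaps also underlies the examples of S. Baker \cite{Ba} and of B. B\'ar\'any and A. K\"aenm\"aki \cite{BK}. Our repairs are transpositions of two letters. These preserve contraction ratios, and they can be started from any overlap.

Choose $\omega \neq \omega'$ such that $\Pi\omega - \Pi\omega'$ is orthogonal to a vector in $U$. For large $n$, form the concatenations $v := (\omega|_{n})(\omega'|_{n})$ and $v' := (\omega'|_{n})(\omega|_{n})$. They have the same length and ratio, and
\[ \xi_{0} := \Psi_{v}(0) - \Psi_{v'}(0) \]
is close to $\Pi\omega - \Pi\omega' \neq 0$. Fix $n$ so large that $\xi_{0} \neq 0$, and $\xi^{\perp}$ meets $U$ for all $\xi$ near $\xi_{0}$. If $z_{i}$ is the fixed point of $\Psi_{i}$, then
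\[ \Psi_{ij}(0) - \Psi_{ji}(0) = (1 - r_{i})(1 - r_{j})(z_{i} - z_{j}). \]
The points $z_{i}$ are not collinear. So, after relabelling, the vectors $\zeta := \Psi_{12}(0) - \Psi_{21}(0)$ and $\xi_{0}$ are linearly independent.

Let $(\lambda_{j})$ be integers with $\lambda_{1} \geq |v| + 2$ and $\lambda_{j + 1} \geq 6\lambda_{j}$, to be specified later. Words of length $\lambda_{j}$ have at most $(\lambda_{j} + 1)^{q}$ different ratios. Hence, for some $\rho_{j}$, the set $\mathcal{A}_{j} := \{\alpha : |\alpha| = \lambda_{j}, \ r_{\alpha} = \rho_{j}\}$ satisfies
\begin{equation}\label{likely} \sum_{\alpha \in \mathcal{A}_{j}} p_{\alpha} \geq (\lambda_{j} + 1)^{-q}. \end{equation}
Put $R_{j} := r_{v}\rho_{1}\cdots\rho_{j}(r_{1}r_{2})^{j - 1}$, and define
\[ \xi_{e} := \xi_{0} + \sum_{j = 1}^{\infty} e_{j}R_{j}\zeta, \qquad e \in \{0,1\}^{\N}. \]
We take $\lambda_{1}$ so large that $|R_{j + 1}| \leq |R_{j}|/3$, and all the hyperplanes $\xi_{e}^{\perp}$ meet $U$. These hyperplanes are then distinct. For all but countably many $e$, almost every $t \in \xi_{e}^{\perp}$ lies outside $\mathcal{E}$, and so has $\Hd K_{t} = s$. It remains to estimate the covering numbers of $K = K_{t}$ for a fixed $t \in \xi_{e}^{\perp}$.

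Let $\calW_{k}$ be the set of words
\[ W = v\,\alpha_{1}\,12\,\alpha_{2}\,12\,\ldots\,\alpha_{k}\,12, \qquad \alpha_{j} \in \mathcal{A}_{j}. \]
They have a common length $\ell_{k} \in [\lambda_{k},3\lambda_{k}]$. To \emph{switch} $W$ means to replace $v$ by $v'$, and the $j^{th}$ displayed pair $12$ by $21$ whenever $e_{j} = 1$. The resulting word $W'$ is not in $\calW_{k}$, since $v' \neq v$. We have $r_{W'} = r_{W}$ and
\[ \Psi_{W}(0) - \Psi_{W'}(0) = \xi_{0} + \sum_{j \leq k} e_{j}R_{j}\zeta. \]
As $t \cdot \xi_{e} = 0$, the maps $\psi_{W}$ and $\psi_{W'}$ differ by a translation of size $\lesssim |R_{k + 1}| \leq \delta_{k}$, where $\delta_{k} := r_{+}^{\lambda_{k + 1}}$. Consequently,
\begin{equation}\label{switch} \text{switching } W \text{ in a word } w_{1}Ww_{2} \text{ translates } K_{w_{1}Ww_{2}} \text{ by } O(r_{+}^{|w_{1}|}\delta_{k}). \end{equation}

\begin{proof}[Proof of Theorem \ref{proj}(i)] Choose $\lambda_{j + 1} = \lambda_{j}^{2q + 3}$. By \eqref{likely},
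\[ \theta_{k} := \sum_{W \in \calW_{k}} p_{W} \geq p_{v}(p_{1}p_{2})^{k}\prod_{j \leq k}(\lambda_{j} + 1)^{-q} \geq \lambda_{k}^{-2q} \]
for large $k$. Let $J$ be the largest integer with $r_{-}^{J\ell_{k}} \geq \delta_{k}$, so that $J \asymp \lambda_{k}^{2q + 2}$. Cut a word of length $J\ell_{k}$ into $J$ blocks of length $\ell_{k}$, and switch every block belonging to $\calW_{k}$. By \eqref{switch}, the corresponding piece of $K$ moves by $O(\delta_{k})$ in total. So, $K$ lies in an $O(\delta_{k})$-neighbourhood of the pieces $K_{w}$ such that $|w| = J\ell_{k}$ and $w$ has no block in $\calW_{k}$. By \eqref{mono}, each of these has $N(K_{w},\delta_{k}) \lesssim p_{w}\delta_{k}^{-s}$. Summing over $w$,
\[ f(\delta_{k}) \lesssim (1 - \theta_{k})^{J} \leq \exp(-c\lambda_{k}^{2}) \]
for some $c > 0$. If $\delta_{k + 1} < \delta \leq \delta_{k}$, then $f(\delta) \lesssim f(\delta_{k})$ by \eqref{mono}, while $(\log 1/\delta)^{\gamma} \lesssim \lambda_{k + 2}^{\gamma} = \lambda_{k}$. This gives the claim. \end{proof}

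\begin{proof}[Proof of Theorem \ref{proj}(ii)] Let $r$ be the common ratio. Now $\mathcal{A}_{j}$ contains all words of length $\lambda_{j}$. Thus, membership in $\calW_{k}$ only prescribes the letters on a set $S_{k}$ of $L_{k} := |v| + 2k$ positions, and switching alters no other letters.

Let $2\ell_{k} \leq n \leq \lambda_{k + 1}$. Choose greedily a set $I \subset \{0,\ldots,n - \ell_{k}\}$ such that the translates $i + S_{k}$, $i \in I$, are disjoint. Each choice rules out at most $L_{k}^{2}$ indices, so we get $\sharp I \geq n/(2L_{k}^{2})$. Given a word of length $n$, switch at every $i \in I$ where the prescribed letters appear on $i + S_{k}$. These switches do not interfere with each other, and by \eqref{switch} they move the piece by $O(\delta_{k}) = O(|r|^{n})$ in total. The resulting word shows the prescribed letters on none of the sets $i + S_{k}$, $i \in I$. The number of such words is $q^{n}(1 - q^{-L_{k}})^{\sharp I}$, whence
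\[ f(|r|^{n}) \lesssim \exp\left(-\frac{n}{2L_{k}^{2}q^{L_{k}}}\right), \qquad 2\ell_{k} \leq n \leq \lambda_{k + 1}. \]
Since $2\ell_{k + 1} \leq 6\lambda_{k + 1}$, this and \eqref{mono} yield
\[ f(\delta) \lesssim \delta^{\kappa_{k}}, \qquad |r|^{2\ell_{k + 1}} < \delta \leq |r|^{2\ell_{k}}, \]
where $\kappa_{k} := (12L_{k}^{2}q^{L_{k}}\log(1/|r|))^{-1}$. The numbers $\kappa_{k}$ do not depend on the sequence $(\lambda_{j})$. So, we may choose each $\lambda_{k}$ so large that $\eta(\delta) + (\log 1/\delta)^{-1/2} \leq \kappa_{k}$ for $\delta \leq |r|^{2\lambda_{k}}$. Then $f(\delta) \leq \delta^{\eta(\delta)}$ for all small $\delta$. \end{proof}

\section{Proof of the criterion}

The proof of Theorem \ref{test} is the usual second moment test for the recurrence of renewal events. It applies because the multiplicity can only grow when a prefix is added. Indeed, $\widehat{K}_{vw} = \psi_{v}(\widehat{K}_{w})$ and $\mu \geq p_{v}\psi_{v\sharp}\mu$, so
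\begin{equation}\label{suffix} \mult(vw) \geq \mult(w) \geq 1. \end{equation}

\begin{proof}[Proof of Theorem \ref{test}] If $w$ is a prefix of $\omega$, then
\[ B(\pi\omega,|r_{w}|) \subset \widehat{K}_{w} \subset B(\pi\omega,(1 + \diam K)|r_{w}|). \]
Therefore
\begin{equation}\label{density} \Theta_{\ast}^{s}(\mu,\pi\omega) \asymp \liminf_{n \to \infty} \mult(\omega|_{n}), \qquad \omega \in \Omega. \end{equation}
Given $M$, write $A_{n} := \{\omega : \mult(\omega|_{n}) \leq M\}$. The series in the theorem is $\sum_{n} \tn[A_{n}]$.

Assume that it converges for every $M$. By the Borel--Cantelli lemma and \eqref{density}, the set $A := \{x \in K : \Theta_{\ast}^{s}(\mu,x) = \infty\}$ has full $\mu$-measure. The density theorem gives $\calP^{s}(A) = 0$. By \eqref{suffix} and \eqref{density}, the lower density is bounded away from zero on all of $K$, so also $\calP^{s}(K \setminus A) \lesssim \mu(K \setminus A) = 0$.

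Assume then that the series diverges for some $M$. By \eqref{suffix}, $A_{n + k} \subset \sigma^{-n}A_{k}$, and the latter event is independent of $A_{n}$. Hence $\tn[A_{n} \cap A_{n + k}] \leq \tn[A_{n}]\tn[A_{k}]$. Writing $\Sigma_{n} := \sum_{i \leq n} \tn[A_{i}]$, the Kochen--Stone inequality \cite{KS} gives
\[ \tn[\limsup A_{n}] \geq \limsup_{n \to \infty} \frac{\Sigma_{n}^{2}}{\sum_{i,j \leq n} \tn[A_{i} \cap A_{j}]} \geq \limsup_{n \to \infty} \frac{\Sigma_{n}^{2}}{\Sigma_{n} + 2\Sigma_{n}^{2}} = \frac{1}{2}. \]
So, $\Theta_{\ast}^{s}(\mu,\cdot)$ is bounded on a set of positive $\mu$-measure, and $\calP^{s}(K) > 0$ by the density theorem. \end{proof}

We deduce that a set of zero packing measure has large overlaps at \emph{every} small scale. This is what allows us to bound the packing dimension in (iii), and not only the Hausdorff dimension. Write
\[ \tau(\delta) := \tn[\{\omega : \dist(\pi\omega,K_{j}) \leq \delta \text{ for some letter } j \neq \omega_{1}\}], \]
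where $K_{j} = \psi_{j}(K)$.

\begin{lemma}\label{thick} If $\calP^{s}(K) = 0$ and $\epsilon > 0$, then $\tau(\delta) \geq \delta^{\epsilon}$ for all small $\delta$.
\end{lemma}

\begin{proof} Let $O_{n}$ be the event that $\widehat{K}_{\omega|_{n}}$ meets $K_{j}$ for some $j \neq \omega_{1}$. It depends on the first $n$ letters only, and $O_{n + 1} \subset O_{n}$. Moreover, $\tau_{n} := \tn[O_{n}] \leq \tau((1 + \diam K)r_{+}^{n})$. If the conclusion fails, there is thus $c > 0$ such that
\begin{equation}\label{thin} \tau_{n} \leq e^{-cn} \quad \text{for infinitely many } n. \end{equation}
Fix one such index $\ell$, so large that $(1 - 2\tau_{\ell})^{\ell} \geq 1/2$ and $1 - 2\tau_{\ell} \geq e^{-c/4}$. For $n \geq \ell$, define
\[ G_{n} := \{\omega : \sigma^{i}\omega \notin O_{n - i} \text{ for } 0 \leq i \leq n - \ell\}, \qquad g_{n} := \tn[G_{n}]. \]
Let $\omega \in G_{n}$ and $\pi\omega' \in \widehat{K}_{\omega|_{n}}$. Then $\omega'$ agrees with $\omega$ in the first $n - \ell + 1$ letters, since a first disagreement in position $i + 1 \leq n - \ell + 1$ would put $\sigma^{i}\omega$ in $O_{n - i}$. Consequently $\mult(\omega|_{n}) \leq r_{-}^{-s\ell}$. By Theorem \ref{test}, we reach a contradiction by showing that $\sum g_{n} = \infty$.

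First, we bound $g_{n}$ from below by the induction familiar from the Lov\'asz local lemma \cite{EL}. Let $y_{j}$ be the probability that $\sigma^{i}\omega \notin O_{\ell}$ for all $0 \leq i < j$, with $y_{j} = 1$ for $j \leq 0$. The event $\sigma^{j}\omega \in O_{\ell}$ is independent of the conditions with $i \leq j - \ell$, so
\[ y_{j} - y_{j + 1} \leq \tau_{\ell}\,y_{j - \ell + 1}. \]
If $y_{i + 1} \geq (1 - 2\tau_{\ell})y_{i}$ for all $i < j$, then $y_{j - \ell + 1} \leq 2y_{j}$, and the same inequality follows for $i = j$. Hence $g_{n} \geq y_{n} \geq (1 - 2\tau_{\ell})^{n} \geq e^{-cn/4}$.

Second, $G_{n + 1} = \sigma^{-1}G_{n} \setminus O_{n + 1}$, which gives $g_{n + j} \geq g_{n} - j\tau_{n}$ for $j \geq 0$. For $n \geq \ell$ as in \eqref{thin}, we infer that $g_{n + j} \geq e^{-cn/4}/2$ whenever $0 \leq j \leq e^{3cn/4}/2$. Thus $\sum_{j} g_{j} \geq e^{cn/2}/4$ for arbitrarily large $n$, as required. \end{proof}

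\section{Translations with large overlap}

The next lemma says that few translates of $K$ have a large overlap with $K$. It is a large deviation form of Theorem \ref{growth}. For homogeneous systems, a closely related statement about $L^{q}$ norms is due to P. Shmerkin \cite[Theorem 5.1]{Sh}. Part (a) also follows from the results of \cite{SS} on the $L^{q}$-spectrum near $q = 1$, but it comes here at no extra cost.

\begin{lemma}\label{popular} Assume that $\dim \mu = s < 1$. Given $\eta \in (0,1)$ and $R \geq 1$, there is $\epsilon > 0$ such that the following hold for all large $n$.
\begin{itemize}
\item[(a)] If $S \subset \R$ is a Borel set with $N(S,2^{-n}) \leq 2^{(s - \eta)n}$, then $\mu(S) \leq 2^{-\epsilon n}$.
\item[(b)] Whenever $1/R \leq |\rho| \leq R$, the set
\[ B := \{b \in \R : \mu\{x : \dist(\rho x + b,K) \leq R2^{-n}\} \geq 2^{-\epsilon n}\} \]
satisfies $N(B,2^{-n}) \leq 2^{\eta n}$.
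\end{itemize}
\end{lemma}

\begin{proof} If (a) fails, let $\rho = 1$, let $\nu$ be the Dirac mass at $0$, and let $\Omega_{0} := \pi^{-1}(S)$. If (b) fails, pick one point of $B$ from each interval in $\calD_{n}$ meeting $B$, let $\nu$ be the uniform measure on these points, and let
\[ \Omega_{b} := \{\omega : \dist(\rho\pi\omega + b,K) \leq R2^{-n}\}. \]
In this case $H_{n}(\nu) \geq \eta n$, and $\nu$ is supported in a fixed bounded interval.

In both cases, let $Q$ be the law of the pair $(b,\omega)$, where $b$ has law $\nu$, and $\omega$ is then drawn from $\tn$ conditioned on $\Omega_{b}$. Write $P := \nu \times \tn$ and $X(b,\omega) := b + \rho\pi\omega$. Then $Q \leq 2^{\epsilon n}P$. Counting the intervals which meet the support of $X_{\sharp}Q$, and using \eqref{mono} in case (b), we get
\begin{equation}\label{upper} H_{n}(X_{\sharp}Q) \leq \begin{cases} (s - \eta)n + O(1) & \text{in case (a),} \\ sn + O(1) & \text{in case (b).} \end{cases} \end{equation}
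We will contradict this by choosing an integer $m$ large, then $\epsilon$ small, and finally $n$ large. The $O(1)$ terms do not depend on $m$.

Let $n' := \lfloor n/m \rfloor$. For $0 \leq k \leq n'$, let $\calF_{k}$ be the partition into the sets $T = I \times [w]$, where $I \in \calD_{km}$ and $w \in \calC_{km}$. The image $X(T)$ has diameter $\lesssim 2^{-km}$. Denote by $Q_{T}$, $P_{T}$ and $\nu_{I}$ the conditional measures. Let $\E$ denote the average where $k \in \{0,\ldots,n' - 1\}$ is chosen uniformly, and then $T \in \calF_{k}$ is chosen with probability $Q(T)$. Expand $H_{n'm}(X_{\sharp}Q)$ by the chain rule, and condition the $k^{th}$ term further on $\calF_{k}$. Since $\calF_{k}$ determines the $\calD_{km}$-interval of $X$ up to $O(1)$ choices, we obtain
\begin{equation}\label{multi} H_{n}(X_{\sharp}Q)/n' \geq \E[H_{(k + 1)m}(X_{\sharp}Q_{T})] - O(1). \end{equation}

Next, we replace $Q_{T}$ by $P_{T}$. Let $D_{T}$ be the relative entropy of $Q_{T}$ with respect to $P_{T}$ on the partition $\calF_{k + 1}$. The relative entropy of $Q$ with respect to $P$ is at most $\epsilon n$, so the chain rule gives $\E[D_{T}] \leq \epsilon n/n' \leq 2\epsilon m$. The number of atoms of $\calF_{k + 1}$ inside $T$ is bounded in terms of $m$. Also, making $X$ constant on each of these atoms changes the entropies $H_{(k + 1)m}$ by $O(1)$. By Pinsker's inequality and the uniform continuity of entropy on a finite simplex, there is therefore $\theta(m) > 0$ such that
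\[ D_{T} \leq \theta(m) \quad \Longrightarrow \quad H_{(k + 1)m}(X_{\sharp}Q_{T}) \geq H_{(k + 1)m}(X_{\sharp}P_{T}) - O(1). \]
If $\epsilon \leq \theta(m)/(2m^{2})$, the hypothesis fails with probability at most $1/m$. The entropies in question are at most $m + O(1)$, so \eqref{multi} turns into
\begin{equation}\label{multi2} H_{n}(X_{\sharp}Q)/n' \geq \E[H_{(k + 1)m}(X_{\sharp}P_{T})] - O(1). \end{equation}

For $T = I \times [w]$, the measure $X_{\sharp}P_{T}$ is a translate of the convolution of $\nu_{I}$ with the dilate of $\mu$ by $\rho r_{w}$, and $|\rho r_{w}| \asymp 2^{-km}$. Rescaling, we find a probability measure $\nu'$ on $[0,R/r_{-}]$ such that
\[ H_{(k + 1)m}(X_{\sharp}P_{T}) = H_{m}(\nu' \ast \mu) + O(1), \qquad H_{m}(\nu') = H_{(k + 1)m}(\nu_{I}) + O(1). \]
By \eqref{nogain}, the right hand side of \eqref{multi2} is at least $(s - o(1))m$, where $o(1) \to 0$ as $m \to \infty$. This contradicts \eqref{upper} in case (a).

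In case (b), recall that the first marginal of $Q$ is $\nu$. Hence, for large $n$,
\[ \E[H_{(k + 1)m}(\nu_{I})] = \frac{H_{n'm}(\nu) - H_{0}(\nu)}{n'} \geq \frac{3\eta m}{4}. \]
Since $H_{(k + 1)m}(\nu_{I}) \leq m$, we have $H_{(k + 1)m}(\nu_{I}) \geq \eta m/2$ with probability at least $\eta/4$. On this event $H_{m}(\nu') \geq \eta m/3$, and Theorem \ref{growth} gives $H_{m}(\nu' \ast \mu) \geq (s + \kappa)m$, with $\kappa > 0$ independent of $m$. The right hand side of \eqref{multi2} is then at least $(s + \kappa\eta/4 - o(1))m$, which again contradicts \eqref{upper}. \end{proof}

\section{Proof of the packing dimension bound}

We return to the setting of Theorem \ref{proj}. The idea is as follows. If $\calP^{s}(K_{t}) = 0$, then many pairs of points of $F$ have nearly the same projection. By Lemma \ref{popular}, the relative positions of the projected pieces containing such a pair take few values. Either the same is true in $\R^{d}$, or the projection nearly annihilates a difference built from short words. In both cases, $t$ is almost orthogonal to a vector from a short list.

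\begin{lemma}\label{list} Fix $J \in \N$, $J \geq 2$. For $n = JL$, $L \in \N$, there are sets $\calY_{n} \subset \R^{d}$ of unit vectors, with $\sharp \calY_{n} \lesssim 2^{(d + 4)L}$, and with the following property. If $t \notin \mathcal{E}$ and $\calP^{s}(K_{t}) = 0$, then there is $C_{t}$ such that
\[ \min_{y \in \calY_{n}} |t \cdot y| \leq C_{t}2^{-n} \qquad \text{for all large } n \in J\N. \]
\end{lemma}

\begin{proof} \emph{The list.} Consider first the non-zero vectors of the form
\begin{equation}\label{short} r_{v}(\Psi_{\alpha}(0) - \Psi_{\tilde{\alpha}}(0)) - r_{w}(\Psi_{\beta}(0) - \Psi_{\tilde{\beta}}(0)), \end{equation}
where $|r_{v}|,|r_{w}| \geq r_{-}2^{-n}$, and the words $\alpha,\tilde{\alpha},\beta,\tilde{\beta}$ have ratios of modulus at least $r_{-}2^{-L}$. There are $\lesssim n^{q}$ possible values for $r_{v}$, and for $r_{w}$. Since $\sum |r_{i}| < 1$, the sum of $|r_{\alpha}|$ over all words is finite, so there are $\lesssim 2^{L}$ choices for each of the other four words. This gives $\lesssim n^{2q}2^{4L}$ vectors. We normalise them and put them in $\calY_{n}$.

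Next, let $c_{0} > 0$ be the least distance between two sets $\Psi_{i}(F)$, and let $R_{0} := J + 4\max_{x \in F}|x|$. Fix a basis $t_{1},\ldots,t_{d}$ of $\R^{d}$ consisting of unit vectors outside $\mathcal{E}$. Let $\epsilon_{0} \in (0,1)$ work in Lemma \ref{popular} for all the sets $K_{t_{i}}$, with $\eta = 1/J$ and $R = R_{0}$. Define
\[ \Xi_{n} := \{\xi \in \R^{d} : |\xi| \geq c_{0} \text{ and } \tn[\dist(\Pi\omega - \xi,F) \leq R_{0}2^{-n}] \geq 2^{-\epsilon_{0}n}\}. \]
If $\xi \in \Xi_{n}$, then $-t_{i} \cdot \xi$ belongs to the set $B$ of Lemma \ref{popular}(b) associated with $K_{t_{i}}$ and $\rho = 1$. Consequently $N(\Xi_{n},2^{-n}) \lesssim 2^{dL}$. We complete $\calY_{n}$ by adding the normalised elements of a maximal $2^{-n}$-separated subset of $\Xi_{n}$. The list has the required size, and it does not depend on $t$.

\emph{Many close pairs.} Fix $t \notin \mathcal{E}$ with $\calP^{s}(K_{t}) = 0$, and write $K = K_{t}$. Let $A$ be the set of those $\omega$ for which there is $\omega'$ with
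\begin{equation}\label{partner} \omega_{1}' \neq \omega_{1} \quad \text{and} \quad |\pi\omega - \pi\omega'| \leq 2^{-4n}. \end{equation}
By Lemma \ref{thick}, $\tn[A] = 2^{-o(n)}$. Choose one such $\omega'$ for each $\omega \in A$. For $0 \leq k \leq J$, let $v_{k}$ and $w_{k}$ be the prefixes of $\omega$ and $\omega'$ in $\calC_{kL}$. Write
\[ \xi_{k} := \Psi_{v_{k}}(0) - \Psi_{w_{k}}(0), \qquad \rho_{k} := \frac{r_{v_{k}}}{r_{w_{k}}}, \qquad b_{k} := \frac{t \cdot \xi_{k}}{r_{w_{k}}}. \]
Then $\psi_{w_{k}}^{-1} \circ \psi_{v_{k}}(x) = \rho_{k}x + b_{k}$, and $r_{-} \leq |\rho_{k}| \leq 1/r_{-}$.

Put $\eta := \epsilon_{0}/(2J + 2)$, and let $\epsilon_{1} \in (0,1)$ be given by Lemma \ref{popular} for $K$, this $\eta$, and $R = 1/r_{-}$. Call an affine map $g$ \emph{popular}, if
\[ \mu\{x : \dist(g(x),K) \leq 2^{-2n}\} \geq 2^{-2\epsilon_{1}n}. \]
By Lemma \ref{popular}(b) at scale $2^{-2n}$, for each slope $\rho$ with $r_{-} \leq |\rho| \leq 1/r_{-}$, the numbers $b$ making $x \mapsto \rho x + b$ popular can be covered by $2^{2\eta n}$ intervals of length $2^{-2n}$. Fix such a cover for each $\rho$.

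\emph{Most pairs give popular maps.} Fix $1 \leq k \leq J$. Call $v,w \in \calC_{kL}$ \emph{neighbours}, if $\dist(K_{v},K_{w}) \leq 2^{-kL}$, and call $v$ \emph{crowded}, if it has more than $2^{\epsilon_{1}n}$ neighbours. Let $S$ be the union of the sets $K_{v}$ over crowded $v$. Each point of $S$ is the centre of a ball of radius $O(2^{-kL})$ and $\mu$-measure $\gtrsim 2^{\epsilon_{1}n - skL}$. Hence $N(S,2^{-kL}) \lesssim 2^{(s - \epsilon_{1})kL}$. By Lemma \ref{popular}(a), applied with $\epsilon_{1}/2$ in place of $\eta$, there is $\epsilon_{2} > 0$ such that $\mu(S) \leq 2^{-\epsilon_{2}L}$ for large $L$.

Now let $v$ be a word which is not crowded. Conditionally on $[v]$, the point $\psi_{v}^{-1}(\pi\omega)$ has law $\mu$. So, the conditional probability that
\[ \dist(\psi_{w}^{-1}(\pi\omega),K) \leq 2^{-2n} \]
for some neighbour $w$ of $v$ with $\psi_{w}^{-1} \circ \psi_{v}$ unpopular is at most $2^{\epsilon_{1}n} \cdot 2^{-2\epsilon_{1}n}$. On the other hand, if $\omega \in A$ and $n$ is large, then \eqref{partner} shows that $w_{k}$ is a neighbour of $v_{k}$, and that the last display holds with $w = w_{k}$.

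We may thus discard from $A$ a set of measure at most $J(2^{-\epsilon_{2}L} + 2^{-\epsilon_{1}n})$, so that the maps $x \mapsto \rho_{k}x + b_{k}$, $1 \leq k \leq J$, are popular for all the remaining $\omega$. The discarded measure is exponentially small in $n$, and $\tn[A] = 2^{-o(n)}$. Therefore the remaining set has measure at least $2^{-\eta n}$ for large $n$.

\emph{Pigeonholing.} Classify the remaining sequences by recording, for every $1 \leq k \leq J$, the ratios $r_{v_{k}}$ and $r_{w_{k}}$, and an interval of the fixed cover which contains $b_{k}$. There are $\lesssim n^{2qJ}2^{2J\eta n}$ classes. For large $n$, some class $A'$ has outer measure at least $2^{-(2J + 2)\eta n} = 2^{-\epsilon_{0}n}$.

Fix $\tilde{\omega} \in A'$, and mark the associated objects with tildes. For every $\omega \in A'$, we have $|t \cdot (\xi_{k} - \tilde{\xi}_{k})| \leq 2^{-2n}$ for $0 \leq k \leq J$. So, the vectors
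\[ \zeta_{k} := (\xi_{k} - \xi_{k - 1}) - (\tilde{\xi}_{k} - \tilde{\xi}_{k - 1}), \qquad 1 \leq k \leq J, \]
satisfy $|t \cdot \zeta_{k}| \leq 2^{1 - 2n}$. Writing $v_{k} = v_{k - 1}\alpha$ and $w_{k} = w_{k - 1}\beta$, we have
\[ \xi_{k} - \xi_{k - 1} = r_{v_{k - 1}}\Psi_{\alpha}(0) - r_{w_{k - 1}}\Psi_{\beta}(0), \qquad |r_{\alpha}|,|r_{\beta}| \geq r_{-}2^{-L}. \]
The ratios $r_{v_{k - 1}}$ and $r_{w_{k - 1}}$ are constant on $A'$, so $\zeta_{k}$ has the form \eqref{short}. If $|\zeta_{k}| \geq 2^{-n}$ for some $\omega \in A'$ and some $k$, then $y := \zeta_{k}/|\zeta_{k}| \in \calY_{n}$ satisfies $|t \cdot y| \leq 2^{1 - n}$, and we are done.

Otherwise, $|\xi_{J} - \tilde{\xi}_{J}| \leq J2^{-n}$ for all $\omega \in A'$. Put $\xi := \Pi\tilde{\omega} - \Pi\tilde{\omega}'$. Since $v_{J},w_{J} \in \calC_{n}$, we obtain
\[ |\Pi\omega - \Pi\omega' - \xi| \leq R_{0}2^{-n}, \qquad \omega \in A'. \]
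In particular, $\dist(\Pi\omega - \xi,F) \leq R_{0}2^{-n}$ on $A'$. By \eqref{partner}, we also have $|\xi| \geq c_{0}$ and $|t \cdot \xi| \leq 2^{-4n}$. Thus $\xi \in \Xi_{n}$, and $\xi$ lies within $2^{-n}$ of a vector whose normalisation $y$ is in $\calY_{n}$. This $y$ satisfies $|t \cdot y| \leq c_{0}^{-1}(1 + |t|)2^{-n}$. \end{proof}

\begin{proof}[Proof of Theorem \ref{proj}(iii)] Fix $J \geq 2$. By Lemma \ref{list}, the set $\{t : \calP^{s}(K_{t}) = 0\}$ is contained in the union of $\mathcal{E}$ and the sets
\[ Z_{m} := \Big\{t : |t| \leq m, \text{ and } \min_{y \in \calY_{n}} |t \cdot y| \leq m2^{-n} \text{ for all } n \in J\N, \ n \geq m\Big\}, \qquad m \in \N. \]
For each $n \in J\N$ with $n \geq m$, the bounded set $Z_{m}$ lies in $\sharp \calY_{n}$ slabs of width $2m2^{-n}$. Hence
\[ N(Z_{m},2^{-n}) \leq C_{m}2^{(d - 1)n + (d + 4)n/J}, \]
and the upper box dimension of $Z_{m}$ is at most $d - 1 + (d + 4)/J$. The set $\mathcal{E}$ is a countable union of hyperplanes, so $\Pd \{t : \calP^{s}(K_{t}) = 0\} \leq d - 1 + (d + 4)/J$. Letting $J \to \infty$ finishes the proof. \end{proof}

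\begin{thebibliography}{PSS}

\bibitem[Ba]{Ba} S. Baker: \emph{Iterated function systems with super-exponentially close cylinders}, Adv. Math. \textbf{379} (2021).

\bibitem[BK]{BK} B. B\'ar\'any and A. K\"aenm\"aki: \emph{Super-exponential condensation without exact overlaps}, Adv. Math. \textbf{379} (2021).

\bibitem[EL]{EL} P. Erd\H{o}s and L. Lov\'asz: \emph{Problems and results on $3$-chromatic hypergraphs and some related questions}, in Infinite and Finite Sets, North-Holland, 1975, 609--627.

\bibitem[FH]{FH} D.-J. Feng and H. Hu: \emph{Dimension theory of iterated function systems}, Comm. Pure Appl. Math. \textbf{62} (2009), 1435--1500.

\bibitem[Ho]{Ho} M. Hochman: \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. \textbf{180} (2014), 773--822.

\bibitem[Hu]{Hu} J. Hutchinson: \emph{Fractals and self-similarity}, Indiana Univ. Math. J. \textbf{30} (1981), 713--747.

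\bibitem[KK]{KK} S. Kittle and C. Kogler: \emph{The exact overlaps conjecture for self-similar measures on the real line}, arXiv:2610.10511.

\bibitem[KS]{KS} S. Kochen and C. Stone: \emph{A note on the Borel--Cantelli lemma}, Illinois J. Math. \textbf{8} (1964), 248--251.

\bibitem[Ma]{Ma} P. Mattila: \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem[OA]{OA} OpenAI: \emph{The entropy-rate dimension formula for self-similar measures on the line}, preprint (2026), github.com/openai/math.

\bibitem[Or]{Or} T. Orponen: \emph{On the packing measure of self-similar sets}, arXiv:1212.4813.

\bibitem[PSS]{PSS} Y. Peres, K. Simon and B. Solomyak: \emph{Self-similar sets of zero Hausdorff measure and positive packing measure}, Israel J. Math. \textbf{117} (2000), 353--379.

\bibitem[PS]{PS} Y. Peres and B. Solomyak: \emph{Problems on self-similar sets and self-affine sets: an update}, in Fractal Geometry and Stochastics II, Birkh\"auser, 2000, 95--106.

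\bibitem[Ra1]{Ra1} A. Rapaport: \emph{Proof of the exact overlaps conjecture for systems with algebraic contractions}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{55} (2022), 1357--1377.

\bibitem[Ra2]{Ra2} A. Rapaport: \emph{Dimension of self-conformal measures associated to an exponentially separated analytic IFS on $\R$}, arXiv:2412.16753.

\bibitem[Sc]{Sc} A. Schief: \emph{Separation properties for self-similar sets}, Proc. Amer. Math. Soc. \textbf{122} (1994), 111--115.

\bibitem[Sh]{Sh} P. Shmerkin: \emph{On Furstenberg's intersection conjecture, self-similar measures, and the $L^{q}$ norms of convolutions}, Ann. of Math. \textbf{189} (2019), 319--391.

\bibitem[SS]{SS} P. Shmerkin and B. Solomyak: \emph{Absolute continuity of self-similar measures, their projections and convolutions}, Trans. Amer. Math. Soc. \textbf{368} (2016), 5125--5151.

\end{thebibliography}

\end{document}
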